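# The classical decision problem for first order and term modal logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** For first order logic, it has been known since 1962 exactly which quantifier prefixes have a decidable satisfiability problem. We prove the corresponding theorem for first order modal logic (FOML) and for term modal logic (TML) with constants, both without equality or function symbols. The role of prefix classes is played by subword closed sets of words over $\forall,\exists,\Box,\Diamond$. There are exactly three maximal decidable classes over increasing domains, and five over constant domains. The main step is a new decidable fragment. It extends Gödel's class $\exists^*\forall\forall\exists^*$, allows modalities over formulas with any number of free variables, and lacks the finite model property. Its satisfiability problem is Tower-complete.

## 1 Introduction

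Reasoning about systems with unboundedly many agents calls for both modalities and quantifiers. First order modal logic (FOML) provides both. In term modal logic (TML), due to Fitting, Thalmann and Voronkov [4], the modalities are also indexed by terms. Here are some typical assertions.

- Every agent has a deputy who is necessarily informed whenever the agent is.
  $\forall x\exists y\,\Box(P(x)\to P(y))$
- Any two agents are in conflict, or there is a server that they could share.
  $\forall x\forall y\,\big(C(x,y)\lor\exists z\,\Diamond(S(x,z)\land S(y,z))\big)$
- Trust is never lost.
  $\forall x\forall y\,(T(x,y)\to\Box T(x,y))$

Both logics are undecidable, and so we ask where the border of decidability lies. For pure first order logic the answer is classical: a prefix is decidable iff it belongs to $\exists^*\forall^*$ or $\exists^*\forall\forall\exists^*$, up to omitting quantifiers [3, 8]. For FOML, the monadic fragment is undecidable [10], and so is the two variable fragment [9], even with one unary predicate [15].

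The positive results come mainly from three restrictions. In the *monodic* fragments of Wolter and Zakharyaschev [18], a modality governs at most one free variable; see [1] for recent extensions. None of our three examples is monodic. In the *bundled* fragments [14, 11], each quantifier is attached to a modality. Joshi and Padmanabha [7] completed their classification over increasing domains. Finally, Padmanabha and Ramanujam [13] showed that two variable TML is decidable, and observed that a single constant destroys this result. Orevkov [12] classified prefixes for intuitionistic logic, but we know of no prefix classification for FOML.

In this paper, we give such a classification. Modal formulas have no prenex form, so we record the word of operators along each branch of a formula in negation normal form. For a subword closed set $\Pi$ of such words, we prove (Theorem 23) that satisfiability is undecidable exactly when $\Pi$ includes one of the sets

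$$\{\forall\exists\forall\},\qquad\{\forall\forall\forall,\ \forall\exists\},\qquad\{\forall\forall\Box,\ \forall\Diamond,\ \forall\exists\},$$

or, over constant domains only, $\{\forall\forall\Box,\ \forall\Diamond,\ \Box\exists\}$.

The first two sets are the classical obstacles. Wolter and Zakharyaschev traced the undecidability of modal predicate logics to formulas $\Box\psi(x,y)$. Our theorem says precisely when such formulas do harm. They are harmless when $y$ is an existential witness for $x$, as in the first example. Diamonds over two universal variables are harmless too, as in the second. Every new obstacle needs the shape of the third example.

The technical contribution is the decidability of a *modal Gödel fragment*. We build its models from a finite set of types. Elements tied together by a box are arranged in a forest, and a successor world is obtained by relabelling that forest. This much is in the spirit of quasimodels for products with $\mathbf K$ [5] and of the Skolem forests of [7]. The difficulty is that $\forall x\forall y\,\Diamond\psi$ also constrains pairs that are arbitrarily far apart in the forest. We handle this by carrying a type for the pair along the path between them, in a way that survives relabelling. The remaining witnesses are added stage by stage, as in the classical treatment of Gödel's class [3].

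## 2 FOML and TML syntax and semantics

Vocabularies consist of constants and predicates of any arity, including $0$. There is no equality and there are no function symbols.

**Definition 1 (Syntax).** A term is a variable or a constant. The formulas of FOML are given by

$$\varphi::=P(\bar t)\mid\neg P(\bar t)\mid\varphi\land\varphi\mid\varphi\lor\varphi\mid\exists x\,\varphi\mid\forall x\,\varphi\mid\Box\varphi\mid\Diamond\varphi .$$

In TML the modalities are $\Box_t$ and $\Diamond_t$, where $t$ is a term.

We use $\to$ and $\leftrightarrow$ as abbreviations only when the formulas to be negated have no quantifiers or modalities. We write $\top$ for $q\lor\neg q$ and $\bot$ for $q\land\neg q$. The *depth* of an occurrence of a subformula is the number of modalities above it.

**Definition 2 (Models).** An *increasing domain model* is a tuple $M=(W,D,\delta,R,\rho)$. Here $R\subseteq W\times W$, each world $w$ has a nonempty local domain $\delta(w)\subseteq D$, and $wRu$ implies $\delta(w)\subseteq\delta(u)$. The valuation $\rho$ interprets the predicates at $w$ over $\delta(w)$. Constants are rigid and denote elements of every local domain. The model has *constant domain* if $\delta(w)=D$ for all $w$. For TML we instead have $R\subseteq W\times D\times W$, where $(w,a,u)\in R$ implies $a\in\delta(w)\subseteq\delta(u)$.

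Truth, written $M,w\models\varphi[\sigma]$, is defined as usual. Quantifiers at $w$ range over $\delta(w)$, and $\Box_t$ ranges over the edges labelled by the value of $t$. By unravelling, a satisfiable sentence of modal depth at most $d$ holds at the root of a tree model of height at most $d$.

**Definition 3 (Patterns).** Each occurrence of a literal in $\varphi$ determines a word over $\{\forall,\exists,\Box,\Diamond\}$, namely the operators above it, read from the outside in and without their variables or indices. These words are the *patterns* of $\varphi$. A *subword* is obtained by deleting any letters.

For a subword closed set $\Pi$, the *pattern class* $\mathsf{FOML}(\Pi)$ consists of the sentences all of whose patterns lie in $\Pi$. We define $\mathsf{TML}(\Pi)$ in the same way. We write $\mathsf{Av}(u_1,\dots,u_k)$ for the class of sentences in which no pattern has any $u_j$ as a subword.

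The following translations are standard (cf. [18, 13]). We record their effect on patterns.

**Lemma 4.** *There are satisfiability preserving translations as follows.*

1. *From TML to FOML and back, under either semantics, adding only prefixes of existing patterns.*
2. *From FOML to FOML without constants, under either semantics, putting a block of $\exists$ in front of each pattern.*
3. *From constant-free FOML over increasing domains to FOML over constant domains, adding only prefixes of existing patterns and subwords of $\exists$ and $\Box^d\forall\Box$, where $d$ is the modal depth.*

*Proof.* (1) Replace $\Box_t\psi$ by $\Box(I(t)\to\psi)$ and $\Diamond_t\psi$ by $\Diamond(I(t)\land\psi)$, with $I$ new. In a tree model for TML, let $I$ hold at a world of just the label of its incoming edge. Conversely, put $(w,a,u)\in R$ iff $wRu$, $a\in\delta(w)$ and $I(a)$ holds at $u$. To go from FOML to TML, index every modality by one new constant.

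(2) Replace the constants by variables, quantified existentially at the front.

(3) Relativize all quantifiers to a new predicate $E$. Add the conjuncts $\exists x\,E(x)$ and $\Box^i\forall x\,(E(x)\to\Box E(x))$ for $i<d$. In a tree model, the extension of $E$ at $w$ plays the role of $\delta(w)$. ∎

From now on we work in FOML without constants, unless stated otherwise.

We will also use *renaming*. Let $\chi$ be an occurrence of depth $i$ with free variables $\bar v$. Replace it by a new atom $Q(\bar v)$ and add the conjunct $\Box^i\forall\bar v\,(Q(\bar v)\to\chi)$. Since every occurrence is positive, this preserves satisfiability under either semantics.

## 3 The modal Gödel fragment

**Definition 5.** The *segments* of a pattern are its maximal factors without $\Diamond$. The *modal Gödel fragment* $\mathsf{MG}$ consists of the sentences in which no segment of any pattern has $\forall\exists\forall$, $\forall\forall\forall$ or $\forall\forall\Box$ as a subword.

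Thus $\mathsf{MG}$ contains $\mathsf{Av}(\forall\exists\forall,\forall\forall\forall,\forall\forall\Box)$. It is in fact larger, since the count of quantifiers starts afresh below each diamond.

**Theorem 6.** *Satisfiability for $\mathsf{MG}$ is decidable and Tower-complete, over both constant and increasing domains.*

The translation of Lemma 4(3) preserves $\mathsf{MG}$. So in Sections 3.1–3.3, which prove the upper bound, all models have constant domain.

### 3.1 Normal form

Call an existential quantifier *outer* if no $\forall$ precedes it in its segment. The witness of an outer quantifier behaves like a constant that is local to a subtree of worlds. So do the parameters of a diamond, within its witnessing world. We first eliminate such local constants. The idea is to mark them by unary predicates, and to treat all elements that carry the same mark alike.

**Lemma 7.** *From any sentence $\varphi$ of modal depth $d$ we can compute an equisatisfiable sentence $\varphi'$ with the following properties.*

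1. *Each pattern of $\varphi'$ is a subword of $\Box^d\forall\Box$, or comes from a prefix of a pattern of $\varphi$ by deleting outer quantifiers.*
2. *Each outer quantifier of $\varphi'$ occurs in a subformula $\exists y\,C(y)$ with $C(y)$ atomic.*
3. *Each diamond of $\varphi'$ occurs as $\Diamond(\xi\land\chi)$, where $\xi$ is a conjunction of atoms and $\chi$ is a sentence.*

*Proof.* Assume that distinct quantifiers bind distinct variables. A variable bound above an occurrence $\psi$ is *live* at $\psi$ if its quantifier is not outer and no diamond lies between that quantifier and $\psi$. No variable is live at an outer quantifier.

We introduce *names* $1,\dots,m$, each with a level.

- Each outer quantifier of depth $i$ gives its variable a name of level $i$.
- Each diamond of depth $i$ gives every variable live at it a name of level $i+1$. Different diamonds use different names.

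A variable that is bound above $\psi$ and is not live at $\psi$ then has a unique name at $\psi$. It comes from its own quantifier if that is outer, and otherwise from the first diamond on the way to $\psi$.

Take new unary predicates $C_j$ and nullary predicates $\mathit{Eq}_{jk}$, for $1\le j,k\le m$. For each $r$-ary $P$ and each $\kappa\in\{0,\dots,m\}^r$, take a predicate $P_\kappa$ whose arity is the number of zeros in $\kappa$. The *mark* of an element at a world is the least $j$ such that it satisfies $C_j$, or $0$ if there is none.

For a live variable $v$, let $\mu_k(v)$ be the conjunction of $C$-literals saying that $v$ has mark $k$. For a variable $v$ with name $j$, let $\mu_k(v)$ be the same conjunction with each $C_l(v)$ replaced by $\mathit{Eq}_{jl}$. Define

$$(\pm P(v_1,\dots,v_r))^*=\bigvee_\kappa\Big(\bigwedge_{s\le r}\mu_{\kappa_s}(v_s)\ \land\ \pm P_\kappa(v_s:\kappa_s=0)\Big),$$

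where $\kappa$ ranges over the tuples with $\kappa_s\ne0$ whenever $v_s$ is named. Further:

- $(\exists y\,\psi)^*=(\exists y\,C_j(y))\land\psi^*$, if the quantifier is outer with name $j$.
- $(\Diamond\psi)^*=\Diamond(\bigwedge_x C_{j(x)}(x)\land\psi^*)$, where $x$ ranges over the live variables and $j(x)$ is the name given to $x$ here.
- The translation commutes with all other operators.

Only live variables occur free in $\psi^*$. Let $\varphi'$ be the conjunction of $\varphi^*$ and the following axioms, for all $j,k$:

$$\Box^i\forall x\,\big(C_j(x)\to(C_k(x)\leftrightarrow \mathit{Eq}_{jk})\big)\quad(i\le d),\qquad\Box^i\forall x\,(C_j(x)\to\Box C_j(x))\quad(i<d).$$

Properties 1–3 are immediate. It remains to prove equisatisfiability.

$(\Leftarrow)$ Take a tree model of $\varphi'$ of height at most $d$. Let $P(a_1,\dots,a_r)$ hold at $w$ iff $P_\kappa(a_s:\kappa_s=0)$ does, where $\kappa_s$ is the mark of $a_s$ at $w$.

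Let $\psi$ and $w$ have the same depth, and suppose that $\sigma$ sends each variable with a name $j$ at $\psi$ into $C_j$ at $w$. We claim that $w\models\psi^*[\sigma]$ implies $w\models\psi[\sigma]$. For literals, the first axiom ensures that $\mu_k(v)$ holds exactly when $\sigma(v)$ has mark $k$. For an outer quantifier, take any element of $C_j$ as witness. For modalities, the hypothesis on $\sigma$ passes to the successor by the second axiom and, for a diamond, by the atoms $C_{j(x)}(x)$. The other cases are trivial.

$(\Rightarrow)$ Take a tree model $M$ of $\varphi$. Let $w$ have depth $i$, and let $\nu$ assign an element to each name of level at most $i$. Call $(w,\nu)$ *good* if, for every outer $\exists y\,\psi$ of depth $i$ that is true at $w$ under $\nu$, the value of the name of $y$ is a witness. Any values for the other names of level at most $i$ can be completed to a good pair, by treating the outer quantifiers of depth $i$ from the top down.

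The new worlds are the good pairs, with an edge from $(w,\nu)$ to $(u,\nu')$ iff $wRu$ and $\nu\subseteq\nu'$. At $(w,\nu)$ we interpret the predicates as follows.

- $C_j$ is $\{\nu(j)\}$, or is empty if $\nu(j)$ is undefined.
- $\mathit{Eq}_{jk}$ holds iff $\nu(j)$ and $\nu(k)$ are defined and equal.
- $P_\kappa$ is the relation $P$ at $w$ with $\nu(\kappa_s)$ inserted at each position where $\kappa_s\neq0$. It is empty if one of these values is undefined.

The axioms hold. Suppose that $\psi$ and $w$ have the same depth and that $\sigma$ agrees with $\nu$ on named variables. By induction, $M,w\models\psi[\sigma]$ implies $(w,\nu)\models\psi^*[\sigma]$. For literals, an element with mark $k\ne0$ equals $\nu(k)$. Outer quantifiers use goodness. For a diamond, take a witnessing successor $u$, put $\nu'(j(x))=\sigma(x)$ for each live $x$, and complete to a good pair. The other cases are trivial. ∎

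**Lemma 8.** *From $\varphi\in\mathsf{MG}$ we can compute an equisatisfiable sentence*

$$\theta=\bigwedge_{i\le d}\Box^i\big(\forall x\,\alpha_i(x)\ \land\ \forall x\forall y\exists\bar z\,\beta_i(x,y,\bar z)\big),$$

*where $\alpha_i$ contains no $\forall$, $\beta_i$ is built from literals by $\land,\lor,\Diamond$, and both have modal depth at most $d-i$. Moreover, $\exists\bar z\,\beta_i$ is symmetric in $x,y$, and $\alpha_i(x)$ implies $\exists\bar z\,\beta_i(x,x,\bar z)$.*

*Proof.* Apply Lemma 7, and rename the sentences $\chi$ under the diamonds, innermost first. Every pattern now has the form $\Box^is$ or $\Box^is\Diamond$, where $s$ has no $\Diamond$ and avoids the three forbidden subwords. No $\forall$ lies below an $\exists$. For outer quantifiers this follows from Lemma 7(2), and for the others from the absence of $\forall\exists\forall$.

Consider a subformula $\forall y\,\gamma$ below another quantifier $\forall x$. It has at most $x$ free, and $\gamma$ contains neither $\forall$ nor $\Box$. Renaming it gives a conjunct equivalent to $\Box^i\forall x\forall y\,(Q(x)\to\gamma)$. No quantifier of $\gamma$ lies below a diamond, so these quantifiers can be moved in front of the implication.

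Every other universal subformula is now a sentence $\forall x\,\gamma$ with no $\forall$ in $\gamma$. Renaming it gives a conjunct equivalent to $\Box^i\forall x\,(Q\to\gamma)$. What remains contains no $\forall$ and is put into $\alpha_0$.

Merge conjuncts of the same form and depth. Finally, replace $\beta_i$ by $\beta_i(x,y,\bar z)\land\beta_i(y,x,\bar z')$, and add its instance $\exists\bar z\bar z'\beta_i(x,x,\bar z,\bar z')$ to $\alpha_i$. ∎

Fix such a $\theta$. Let $K$ be two plus the number of quantifiers in $\theta$.

### 3.2 Types and certificates

The type of a tuple at a world records the atoms it satisfies, its types at the successor worlds, and its possible relations to one further element. It also records which kinds of single elements the world has.

For a finite set $X$, let $X^+$ be $X$ together with a new point $*$. An *atom over $X$* is an atom in the vocabulary of $\theta$ with arguments from $X$.

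**Definition 9 (Types).** We define the following for $i=d,d-1,\dots,0$ and all finite nonempty $X$.

- A *pretype* of level $i$ over $X$ is a pair $p=(A,S)$. Here $A$ is a set of atoms over $X$, and $S$ is a set of types of level $i+1$ over $X$, empty if $i=d$. The members of $S$ are the *successors* of $p$.
- A *type* of level $i$ over $X$ is a triple $t=(p,N,G)$. Here $p$ is a pretype of level $i$ over $X$, and $N$ is a set of pretypes of level $i$ over $X^+$. The *global part* $G$ is a set of pairs $(p',N')$ of the same kind over a fixed one-element set.

We write $\mathrm{pre}(t)=p$ and $N(t)=N$. The atoms and successors of $t$ are those of $p$. We identify types over different one-element sets, and put $U(G)=\{(p',N',G):(p',N')\in G\}$.

Types can be pulled back along any map $f:Y\to X$. Let $f^+$ extend $f$ by $*\mapsto *$, and put

$$(A,S)[f]=\big(\{P(\bar y):P(f\bar y)\in A\},\ \{t[f]:t\in S\}\big),$$
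$$(p,N,G)[f]=\big(p[f],\ \{s[f^+]:s\in N\},\ G\big).$$

Pullbacks compose. When $f$ is an inclusion we write $t|Y$. For $x\in X$, we write $p[*\mapsto x]$ for the pullback along the map $X^+\to X$ that fixes $X$ and sends $*$ to $x$. We use the following immediate fact throughout.

> **(F)** The successors of $p[f]$ are exactly the $t[f]$ with $t$ a successor of $p$. The members of $N(t[f])$ are exactly the $s[f^+]$ with $s\in N(t)$. Pullback does not change the global part.

Let $\mathcal T_0,\dots,\mathcal T_d$ be collections of types of levels $0,\dots,d$ over sets of size at most $K$, closed under pullback along injections. A pretype of level $i$ is *$G$-admitted* if it is $\mathrm{pre}(t)$ for some $t\in\mathcal T_i$ with global part $G$.

Let $t$ be a type of level $i$ over $X$, and let $\gamma$ be a formula without $\forall$ whose free variables are points of $X$. We define $t\Vdash\gamma$ as follows.

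- Literals are read from the atoms of $t$, and $\land,\lor$ are as usual.
- $\Box$ and $\Diamond$ range over the successors of $t$.
- $t\Vdash\exists z\,\gamma$, with $z\notin X$, iff some $t'\in\mathcal T_i$ over $X\cup\{z\}$ has $t'|X=t$ and $t'\Vdash\gamma$.

For quantifier-free $\gamma$ this depends only on $\mathrm{pre}(t)$, and we also write $\mathrm{pre}(t)\Vdash\gamma$.

**Definition 10 (Certificate).** Such a sequence is a *certificate* for $\theta$ if $\mathcal T_0\neq\emptyset$ and every $t=(p,N,G)\in\mathcal T_i$, over a set $X$, satisfies the following.

- **(C1)** The successors of $t$ belong to $\mathcal T_{i+1}$.
- **(C2)** $U(G)$ is the set of one-point types in $\mathcal T_i$ with global part $G$. All its members have the same nullary atoms.
- **(C3)** If a successor of $t$ has global part $G'$, then every member of $U(G)$ has a successor in $U(G')$, and every member of $U(G')$ is a successor of a member of $U(G)$.
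- **(C4)** $s|X=p$ for all $s\in N$, and $p[*\mapsto x]\in N$ for all $x\in X$.
- **(C5)** If $|X|=1$, then every $s\in N$ is $G$-admitted, and for every $u\in U(G)$ some $s\in N$ has $s|\{*\}=\mathrm{pre}(u)$.
- **(C6)** If $X=\{x\}$ then $t\Vdash\alpha_i(x)$. If $X=\{x,y\}$ with $x\neq y$, then $t\Vdash\exists\bar z\,\beta_i(x,y,\bar z)$.

**Lemma 11.** *If $\theta$ is satisfiable then it has a certificate.*

*Proof.* Take a tree model of height at most $d$. For a world $w$ and a map $\sigma:X\to D$, define by induction from the leaves

$$\begin{aligned}
\mathrm{pt}_w(\sigma)&=\big(\{\text{atoms true at }w\text{ under }\sigma\},\ \{\mathrm{tp}_u(\sigma):wRu\}\big),\\
N_w(\sigma)&=\{\mathrm{pt}_w(\sigma[*\mapsto a]):a\in D\},\\
G_w&=\{(\mathrm{pt}_w(a),N_w(a)):a\in D\},\\
\mathrm{tp}_w(\sigma)&=(\mathrm{pt}_w(\sigma),N_w(\sigma),G_w).
\end{aligned}$$

The same induction gives $\mathrm{tp}_w(\sigma)[f]=\mathrm{tp}_w(\sigma\circ f)$. Let $\mathcal T_i$ consist of all $\mathrm{tp}_w(\sigma)$ with $w$ of depth $i$ and $1\le|X|\le K$.

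We have $U(G_w)=\{\mathrm{tp}_w(a):a\in D\}$, which gives (C2). If $wRu$, then $\mathrm{tp}_u(a)$ is a successor of $\mathrm{tp}_w(a)$ for every $a$, which gives (C3). Conditions (C1), (C4) and (C5) follow directly from the definitions.

Finally, suppose that $\gamma$ has no $\forall$ and that $|X|$ plus its quantifier depth is at most $K$. By induction on $\gamma$, $w\models\gamma[\sigma]$ implies $\mathrm{tp}_w(\sigma)\Vdash\gamma$. This gives (C6). ∎

### 3.3 Model construction

Fix a certificate. We build a model of $\theta$ with domain $\mathbb N$. Each world will carry a forest of tuples whose types are passed on to all its successors.

**Definition 12 (Scaffold).** A *scaffold* is an undirected forest whose nodes, called *bags*, are distinct nonempty subsets of $\mathbb N$ of size at most $K$, such that:

- every singleton is a bag;
- of any two adjacent bags, one contains the other;
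- the bags containing any given element form a connected subgraph.

We say that $a$ *lies in* the connected component of $\{a\}$. A family of types or pretypes $t_b$ over bags $b$ is *coherent* if $t_b=t_c|b$ whenever $b\subset c$ are adjacent. For families over the sets $b^+$, we require $t_b=t_c|b^+$.

A *labelling* of level $i$ with global part $G$ is a coherent family of types $\lambda(b)\in\mathcal T_i$, one over each bag, all with global part $G$. It is *rich* if for every $u\in U(G)$, infinitely many components have an element $a$ with $\lambda(\{a\})=u$.

By coherence and connectedness, the labels of two intersecting bags have the same restriction to the intersection.

Fact (F) gives a *lifting* principle. Take coherent pretypes on a subtree of the scaffold. Then any coherent choice of successors on a nonempty smaller subtree extends to the whole subtree. Indeed, we cross one edge at a time, restricting when the bag shrinks and using (F) to choose a preimage when it grows. The same argument applies to pretypes over the sets $b^+$, and to choices of members $s_b\in N(\lambda(b))$.

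The formulas $\alpha_i$ will be satisfied on bags. The formulas $\beta_i$ contain no boxes, and for them we use tuples whose types need only be passed on to some of the successors.

**Definition 13 (Threads and patches).** Fix a labelled scaffold with global part $G$, and distinct elements $a,a'$ lying in one component. A *thread* from $a$ to $a'$ consists of a path of bags $b_0,\dots,b_n$ and coherent pretypes $s_j$ over $b_j^+$ such that:

- $a\in b_0$ and $a'\in b_n$, and $n=0$ if some bag contains both $a$ and $a'$;
- $s_j|b_j=\mathrm{pre}\,\lambda(b_j)$ for all $j$;
- $s_0=(\mathrm{pre}\,\lambda(b_0))[*\mapsto a]$.

Its *value* is the pretype over $\{a,a'\}$ obtained from $s_n|\{*,a'\}$ by renaming $*$ to $a$.

A *patch* is a pair $(Z,\pi)$, where $Z\subseteq\mathbb N$ and $\pi$ is a $G$-admitted pretype over $Z$, such that:

- $\pi|\{a\}=\mathrm{pre}\,\lambda(\{a\})$ for all $a\in Z$;
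- at most two elements of $Z$ lie in any one component;
- if two elements of $Z$ lie in one component, then the restriction of $\pi$ to them is the value of a thread from one to the other.

The point $*$ of a thread is a copy of $a$ that travels along the path. Since $s_j|\{*\}$ does not depend on $j$, the value restricts to $\mathrm{pre}\,\lambda(\{a\})$ on $a$ and to $\mathrm{pre}\,\lambda(\{a'\})$ on $a'$. If $n=0$, the value is $\mathrm{pre}\,\lambda(b_0)|\{a,a'\}$. Note also that a restriction of a patch is a patch.

**Lemma 14.** *In a labelled scaffold, for any distinct $a,a'$ there is a patch $(\{a,a'\},\tau)$.*

*Proof.* Suppose that $a$ and $a'$ lie in different components. By (C2) and (C5), some $s\in N(\lambda(\{a'\}))$ has $s|\{*\}=\mathrm{pre}\,\lambda(\{a\})$. It is $G$-admitted, and by (C4) it restricts to $\mathrm{pre}\,\lambda(\{a'\})$ on $a'$. Rename $*$ to $a$.

Otherwise, choose a path as in Definition 13. By (C4), the prescribed $s_0$ belongs to $N(\lambda(b_0))$. Lift it to coherent $s_j\in N(\lambda(b_j))$. By (C4) again, these form a thread. By (F), $s_n|\{*,a'\}\in N(\lambda(\{a'\}))$, so the value is $G$-admitted by (C5). ∎

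The next lemma is the key step. It shows that every successor promised by a patch can be realized on the whole scaffold.

**Lemma 15.** *Let $\lambda$ be a rich labelling of level $i$. Let $t$ be a successor of either*

- *(a) the label of a bag $b$, or*
- *(b) the pretype of a patch $(Z,\pi)$.*

*Then the scaffold has a rich labelling $\lambda'$ of level $i+1$ such that $\lambda'(c)$ is a successor of $\lambda(c)$ for every bag $c$. In case (a) we can ensure that $\lambda'(b)=t$. In case (b) we can ensure that $(Z,\mathrm{pre}(t))$ is a patch for $\lambda'$.*

*Proof.* Let $G$ and $G'$ be the global parts of $\lambda$ and $t$. In both cases $t$ is a successor of a type in $\mathcal T_i$ with global part $G$. So $t\in\mathcal T_{i+1}$, and (C3) applies to $G$ and $G'$.

In each component we choose coherent successors on a nonempty subtree, with global part $G'$. Lifting then extends the choice to the component. The resulting labels have global part $G'$ by (F), and belong to $\mathcal T_{i+1}$ by (C1).

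In case (a), choose $t$ at $b$. In case (b), if $a$ is the only element of $Z$ in its component, choose $t|\{a\}$ at $\{a\}$.

Now suppose that $a,a'\in Z$ lie in one component, with thread $(b_j,s_j)_{j\le n}$. Then $t|\{a,a'\}$ is a successor of the value of this thread. By (F), some successor $t_n$ of $s_n$ restricts to $t|\{a,a'\}$ on $\{*,a'\}$, after renaming $*$ to $a$. Lift $t_n$ along the path to coherent successors $t_j$ of $s_j$, and put

$$\lambda'(b_j)=t_j|b_j .$$

These are coherent successors of the $\lambda(b_j)$, with global part $G'$.

Since $s_0=(\mathrm{pre}\,\lambda(b_0))[*\mapsto a]$, fact (F) gives $t_0=t''[*\mapsto a]$ for some successor $t''$ of $\lambda(b_0)$. Restricting to $b_0$ shows that $t''=\lambda'(b_0)$. Hence the pretypes $\mathrm{pre}(t_j)$ form a thread for $\lambda'$, with value $\mathrm{pre}(t)|\{a,a'\}$. As $\mathrm{pre}(t)$ is $G'$-admitted, $(Z,\mathrm{pre}(t))$ will be a patch.

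So far we have treated finitely many components. For each $u'\in U(G')$, use (C3) to pick $u\in U(G)$ with successor $u'$. By richness, we can pick infinitely many untreated components with a singleton labelled $u$. We take these families pairwise disjoint as $u'$ varies over the finite set $U(G')$. Choose $u'$ at those singletons; this makes $\lambda'$ rich. In each remaining component, take any singleton and use (C3) to choose a successor in $U(G')$. ∎

A labelled scaffold of level $i$ is *saturated* if the following holds. Whenever $b$ is a bag, $z\notin b$, and $t\in\mathcal T_i$ is a type over $b\cup\{z\}$ with $t|b=\lambda(b)$, there is a bag $b\cup\{c\}$ with $c\notin b$ whose label is $t$ with $z$ renamed to $c$.

**Lemma 16.** *By adding labelled bags, every rich labelled scaffold can be made saturated and kept rich. One given patch can be preserved.*

*Proof.* For each $u\in U(G)$, put in reserve infinitely many components with a singleton labelled $u$. Do this disjointly, avoiding the given patch, and leaving infinitely many such components out of the reserve.

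Treat all requests $(b,t)$ fairly in $\omega$ steps, including those for new bags. By (C2), $t|\{z\}\in U(G)$. Choose an element $c$ with this label in a reserve component that does not contain $b$ and has not yet received a new edge. Add the bag $b\cup\{c\}$, labelled by $t$ with $z$ renamed to $c$, and join it to $b$ and to $\{c\}$. This preserves the conditions of Definition 12, which also pass to the limit.

Each step attaches an isolated reserve component. Hence two components outside the reserve never become connected, and richness is preserved. For the same reason, elements of the patch that were in different components remain so. Two elements of the patch share a new bag only if they already shared a bag, so its threads remain threads. ∎

**Lemma 17.** *Take a rich labelled scaffold of level $i$, possibly with a given patch. There is a countable family of patches, including the given one, such that:*

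1. *any two of them have the same restriction to their intersection, if it is nonempty;*
2. *for every two-element set $\{a,a'\}$, in some order, some member $(Z,\pi)$ has $\pi\Vdash\beta_i(a,a',\bar c)$ with $a,a',\bar c$ in $Z$.*

*Proof.* Enumerate the two-element sets. We maintain a finite family satisfying (1), starting from the given patch if there is one.

At the step for $\{a,a'\}$, if an earlier patch contains both elements, let $\tau$ be its restriction to them. By (1) this does not depend on the patch. Otherwise take $\tau$ from Lemma 14. In both cases $(\{a,a'\},\tau)$ is a patch.

Write $\tau=\mathrm{pre}(t)$, where $t\in\mathcal T_i$ has global part $G$. By (C6), some $t'\in\mathcal T_i$ over $\{a,a'\}\cup\bar z$ restricts to $t$ and satisfies $t'\Vdash\beta_i(a,a',\bar z)$. By (C2), each $t'|\{z_k\}$ belongs to $U(G)$.

By richness, choose $c_k$ with $\lambda(\{c_k\})=t'|\{z_k\}$. We take the $c_k$ in distinct components that contain neither $a$ nor $a'$ nor any element of an earlier patch. Renaming $\bar z$ to $\bar c$ in $\mathrm{pre}(t')$ gives a patch, which we add to the family.

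The new patch meets earlier ones only within $\{a,a'\}$. It agrees with them on the pair by the choice of $\tau$, and on single elements because all patches agree with $\lambda$ there. ∎

**Lemma 18.** *If $\theta$ has a certificate then $\theta$ is satisfiable.*

*Proof.* We build a tree of worlds. Each world of depth $i$ carries a rich saturated labelled scaffold of level $i$ and a family of patches as in Lemma 17.

For the root, take the global part $G$ of any member of $\mathcal T_0$. Start with the scaffold of isolated singletons, using each label in $U(G)$ infinitely often. Then apply Lemmas 16 and 17.

A world has one child for each bag and each successor of its label. It also has one child for each patch $(Z,\pi)$ in its family and each successor $t$ of $\pi$. The child is obtained by applying Lemmas 15, 16 and 17 in turn. In the second case, $(Z,\mathrm{pre}(t))$ is the given patch in the last two of these.

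An atom is true at a world iff it belongs to one of the labels or patches of that world. These never disagree about an atom over their common elements:

- For nullary atoms this follows from (C2).
- Two labels agree by coherence, and two patches agree by Lemma 17(1).
- A bag and a patch share at most two elements. On one element they agree by the definition of a patch. If they share two, the corresponding thread has $n=0$, so its value is the restriction of a label.

**Claim.** At every world $w$:

1. if $\gamma$ has no $\forall$ and $\lambda(b)\Vdash\gamma$ for a bag $b$, then $w\models\gamma$;
2. if $\gamma$ is built from literals by $\land,\lor,\Diamond$ and $\pi\Vdash\gamma$ for a patch $(Z,\pi)$ in the family, then $w\models\gamma$.

We argue by induction on $\gamma$. Literals have just been dealt with, and $\land,\lor$ are trivial. In (1), the case of $\exists$ is saturation. The case of $\Box$ holds because in *every* child, $b$ is still a bag and its label is a successor of $\lambda(b)$. In both parts, the case of $\Diamond$ uses the child created for the witnessing successor type. This proves the claim.

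Let $w$ have depth $i$. By (C6) and part (1), $\alpha_i$ holds of every element at $w$. By Lemma 17(2) and part (2), $\exists\bar z\,\beta_i$ holds of any two distinct elements in some order. By the last sentence of Lemma 8, it holds of all pairs. So $\theta$ is true at the root. ∎

A certificate is determined by its members over the sets $\{1,\dots,n\}$ with $n\le K$. Types of level $i$ over $n$ points are built from atoms and from types of level $i+1$ over at most $n+1$ points, using a constant number of power set operations. Also, $\theta$ is computed from $\varphi$ in elementary time. So we can try all candidate certificates in time bounded by a tower of exponentials of height $O(|\varphi|)$. This proves the upper bound in Theorem 6.

### 3.4 Example and lower bound

Consider the following sentence of $\mathsf{MG}$:

$$\forall x\exists y\,\big(\Box(P(x)\to P(y))\land\neg L(y,x)\big)\ \land\ \forall x\forall y\,\big(L(x,y)\lor\Diamond(P(x)\land\neg P(y))\big).$$

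It holds over $\mathbb N$ when $L$ is $\le$ and the root has successors $w_n$ with $P=\{m:m\ge n\}$.

In any model, the first conjunct gives a sequence $a_0,a_1,\dots$ along which $P$ is inherited in every successor world. The second conjunct then forces $L(a_m,a_n)$ for all $m\le n$, however far apart they are. This is the kind of information that a thread carries. Since $L(a_{n+1},a_n)$ fails, the $a_n$ are all distinct. Hence $\mathsf{MG}$ lacks the finite model property.

To complete Theorem 6 we use Stockmeyer's yardstick method [17], which is also familiar from products of modal logics [5].

**Lemma 19.** *Under either semantics, satisfiability is Tower-hard for prenex sentences with prefix $\exists\forall\exists\exists$ and a quantifier-free modal matrix.*

*Proof.* For quantifier-free $\chi$, consider the sentence

$$\exists v\forall x\exists y\exists y'\,\big(\chi(v,x,y)\land\chi(v,y',x)\big).$$

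It is satisfiable iff there is a model with constant domain $\mathbb Z$ whose root satisfies $\chi(0,n,n+1)$ for all $n$. For the nontrivial direction, follow witnesses forwards and backwards from $v=a_0$, and pull the model back along $n\mapsto a_n$.

So we may impose *conditions*: quantifier-free formulas in $0,n,n+1$, required for all $n\in\mathbb Z$. Prefixing a condition with $\Box$ imposes it on all successors. We abbreviate

$$\mathrm{tie}(\xi,\eta,\zeta):=(\xi\to\Box(\eta\to\zeta))\land(\neg\xi\to\Box(\eta\to\neg\zeta)).$$

This says that in every successor satisfying $\eta$, the formula $\zeta$ has the truth value that $\xi$ has here.

Let $e_0=1$ and $e_{k+1}=e_k2^{e_k}$. We construct conditions $\chi_k$ of polynomial size which force a predicate $M_k$ to be a residue class modulo $e_k$, and which allow every such class. Take $\chi_0=M_0(n)$. Given $\chi_k$, we use fresh predicates and let $\psi_k$ be

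$$\Box\chi_k\ \land\ \Diamond M_k(n)\ \land\ \Diamond q\ \land\ \mathrm{tie}(Z(n),q,M_k(n)).$$

Then $Z$ is a residue class modulo $e_k$. It divides $\mathbb Z$ into *blocks* of length $e_k$, each starting at a member of $Z$.

For predicates $P,P'$ and a fresh $V$, add

$$\mathrm{tie}(P(n),M_k(n),V(n))\ \land\ \mathrm{tie}(P'(n),M_k(n),V(n+1))\ \land\ \Box\big(\neg M_k(n)\to(V(n)\leftrightarrow V(n+1))\big).$$

In a successor satisfying $M_k(n)$, the predicate $V$ is constant on $n+1,\dots,n+e_k$. Hence $P'(n)\leftrightarrow P(n+e_k)$.

Conversely, any residue class $Z$ and any $P$ with its shift $P'$ can be realized. Take one successor for each residue class, and make $q$ true in the one for $Z$. In each successor, let $V(n)$ be the value of $P$ at the first member of $M_k$ that is at least $n$.

Now let $\chi_{k+1}$ consist of $\psi_k$, the shift conditions for predicates $B,B'$, and

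$$\begin{gathered}
Z(n)\to F(n),\qquad\neg Z(n+1)\to\big(F(n+1)\leftrightarrow(F(n)\land B(n))\big),\\
B'(n)\leftrightarrow\neg(B(n)\leftrightarrow F(n)),\qquad M_{k+1}(n)\leftrightarrow\big(Z(n+1)\land F(n)\land B(n)\big).
\end{gathered}$$

The bits $B$ of successive blocks count modulo $2^{e_k}$, with $F$ as the carry. The predicate $M_{k+1}$ marks the ends of the blocks that consist of ones. So it is a residue class modulo $e_{k+1}$, and by translation every class is possible.

Finally, take a deterministic machine with $e_k$ tape cells. Impose $\psi_k$, $Z(0)$, and shift conditions for predicates encoding tape symbols and states. Auxiliary predicates, propagated from $n$ to $n+1$, mark the positions from $0$ onwards, mark the first block, and record the contents of the left neighbour. Conditions can then say that the block at $0$ is the initial configuration, that each later block follows from the previous one, and that no rejecting state occurs. They are satisfiable iff the machine never rejects. With $k$ in unary, this problem is Tower-hard under elementary reductions [16]. ∎

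## 4 Pattern classes

### 4.1 Undecidable classes

**Lemma 20.** *Satisfiability for $\mathsf{FOML}(\Pi)$ is undecidable under either semantics if $\Pi$ includes one of*

$$\text{(U1) }\{\forall\exists\forall\},\qquad\text{(U2) }\{\forall\forall\forall,\forall\exists\},\qquad\text{(U3) }\{\forall\forall\Box,\forall\Diamond,\forall\exists\}.$$

*Over constant domains it is also undecidable if $\Pi$ includes* (U4) $\{\forall\forall\Box,\forall\Diamond,\Box\exists\}$.

*Proof.* Case (U1) is the theorem of Kahr, Moore and Wang [8] that satisfiability of first order $\forall\exists\forall$ sentences without equality or function symbols is undecidable. Case (U2) is also classical [3]. The encoding for (U3) adapts the idea of [10, 9] that a world can hold one row or column of a binary relation.

We reduce from tiling $\mathbb N\times\mathbb N$, which is undecidable [2]. Fix a finite set of tiles, with horizontal and vertical compatibility relations $H$ and $V$. Let $\vartheta$ be the conjunction of $\forall x\exists y\,S(x,y)$ and a $\forall\forall$ sentence saying that each pair satisfies exactly one predicate $T_t$, where $t$ is a tile.

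For (U2), add to $\vartheta$ the sentence

$$\forall x\forall y\forall z\Big(S(x,y)\to\bigwedge_{(t,t')\notin H}\neg(T_t(x,z)\land T_{t'}(y,z))\ \land\bigwedge_{(t,t')\notin V}\neg(T_t(z,x)\land T_{t'}(z,y))\Big).$$

For (U3), add instead $\forall x\,\Diamond J(x)$ and the sentences

$$\forall x\forall y\bigwedge_t\Big(T_t(x,y)\to\Box\big((J(y)\to P_t(x))\land(J(x)\to Q_t(y))\big)\Big),$$

$$\forall x\forall y\Big(S(x,y)\to\Box\big(\bigwedge_{(t,t')\notin H}\neg(P_t(x)\land P_{t'}(y))\ \land\bigwedge_{(t,t')\notin V}\neg(Q_t(x)\land Q_{t'}(y))\big)\Big).$$

In a model, take an $S$-chain $a_0,a_1,\dots$ at the root, and let $f(m,n)$ be the tile of $(a_m,a_n)$. In case (U2), $f$ is clearly a tiling. In case (U3), a successor satisfying $J(a_n)$ satisfies $P_{f(m,n)}(a_m)$ and $Q_{f(n,m)}(a_m)$ for all $m$. So the last sentence makes $f$ a tiling.

Conversely, given a tiling $f$, take the constant domain $\mathbb N$. At the root, let $S$ be the successor relation and let $T_t=f^{-1}(t)$. Give the root successors $w_n$, for $n\in\mathbb N$, with

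$$J=\{n\},\qquad P_t=\{m:f(m,n)=t\},\qquad Q_t=\{m:f(n,m)=t\}.$$

All the sentences hold in this model.

For (U4), take the sentence for (U3) and replace $\forall x\exists y\,S(x,y)$ by

$$\Box\exists y\,J'(y)\ \land\ \forall x\forall y\,\big(S(x,y)\lor\Box(\neg J(x)\lor\neg J'(y))\big).$$

Over constant domains, this and $\forall x\,\Diamond J(x)$ imply $\forall x\exists y\,S(x,y)$. In the model built from a tiling, put $J'=\{n+1\}$ at $w_n$. ∎

### 4.2 The remaining decidable classes

Satisfiability over a constant domain of a given finite size is decidable: expand the quantifiers and use the decidability of propositional $\mathbf K$.

**Lemma 21.** *Over constant domains, $\mathsf{Av}(\forall\exists,\Box\exists)$ and $\mathsf{Av}(\forall\exists,\forall\forall\Box)$ are decidable.*

*Proof.* In both cases we compute a bound on the domain.

In the first class, only $\exists$, $\Diamond$ and connectives occur above an existential quantifier. Since $\Diamond$ commutes with $\exists$, all existential quantifiers can be moved to the front. The rest of the sentence remains true when the domain is restricted to their witnesses and one further element.

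For the second class, apply Lemma 7. The result $\varphi$ is still in the class, and all its existential subformulas have the form $\exists y\,C(y)$. Each subformula $\Box\psi$ lies below at most one quantifier, so it has at most one free variable.

Take a tree model $M$ of $\varphi$ of height at most $d$, the modal depth. The *$w$-colour* of an element is the set of subformulas with at most one free variable that it satisfies at $w$. There are at most $c=2^{|\varphi|}$ colours. Put $m_d=1$ and $m_i=|\varphi|+c\,m_{i+1}$, and let $D'$ be a set of size $c\,m_0$.

We define a model with domain $D'$. Its worlds are the pairs $(w,h)$ with $h:D'\to D$ such that, if $w$ has depth $i$, every realized $w$-colour is the colour of $h(e)$ for at least $m_i$ elements $e$. Such a pair exists for the root. The valuation at $(w,h)$ is pulled back along $h$. There is an edge from $(w,h)$ to $(u,h')$ iff $wRu$ and $h(e),h'(e)$ have the same $w$-colour for all $e$.

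We show by induction on subformulas that $M,w\models\psi[h\circ\sigma]$ implies $(w,h)\models\psi[\sigma]$. Literals, connectives and $\forall$ are immediate. The case $\exists y\,C(y)$ holds because $h$ reaches every realized colour.

If $\Box\psi$ holds of $h(e)$ at $w$, then for each successor $(u,h')$ it also holds of $h'(e)$ at $w$. So $\psi$ holds of $h'(e)$ at $u$, and the induction hypothesis applies.

For $\Diamond\psi$, take a witnessing successor $u$. We modify $h$ to $h'$, leaving it unchanged on the at most $|\varphi|$ values of the free variables. For each realized $u$-colour, choose a representative $a$. Redirect to $a$ some $m_{i+1}$ further elements whose $h$-images have the $w$-colour of $a$. By the definition of $m_i$, these sets can be chosen disjointly. Then $(u,h')$ is a successor of $(w,h)$ and the induction hypothesis applies. ∎

**Lemma 22.** *The following classes are decidable:*

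1. *$\mathsf{Av}(\forall\exists)$, over increasing domains;*
2. *$\mathsf{Av}(\forall\exists,\forall\Diamond)$, over constant domains;*
3. *$\mathsf{Av}(\forall\exists\forall,\forall\forall\forall,\forall\Diamond)$, under either semantics.*

*Proof.* Take a tree model of $\varphi$ of height at most its modal depth. For each true instance of a subformula with main operator $\lor$, $\exists$ or $\Diamond$, choose a witnessing disjunct, element or successor. Start from $\varphi$ at the root, follow these choices, and follow all possibilities at $\land,\forall,\Box$. Call the triples $(w,\psi,\sigma)$ so reached *used*.

If the occurrence $\psi$ is not below any $\forall$, then at most one triple $(w,\psi,\sigma)$ is used for each $w$. Moreover, suppose that a submodel contains the chosen witnesses for all used triples that lie within it. Then those triples remain true in it, by induction on $\psi$.

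(1) Restrict $\delta(w)$ to one fixed element of the root domain and the witnesses for the used existential triples at $w$ and its ancestors. This leaves at most $|\varphi|+1$ elements at each world. Keep only the successors chosen for the surviving used triples. There are at most $|\varphi|(|\varphi|+1)^{|\varphi|}$ of these at each world. So we have a finite model of computably bounded size.

(2), (3) Lemma 4(3) preserves the class in (3), so we may assume constant domains. No diamond lies below a $\forall$. Keeping only the chosen successors therefore leaves at most $|\varphi|$ children at each world, and only finitely many frames need to be tried.

On a fixed finite frame, replace each predicate by one copy per world, each $\Box$ by a conjunction and each $\Diamond$ by a disjunction. We obtain a sentence without modalities whose patterns are subwords of those of $\varphi$. In case (2) it lies in $\mathsf{Av}(\forall\exists,\Box\exists)$, and in case (3) it lies in $\mathsf{MG}$. Apply Lemma 21 or Theorem 6. ∎

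### 4.3 The classification

**Theorem 23.** *Let $\Pi$ be a subword closed set of patterns. Satisfiability for $\mathsf{FOML}(\Pi)$, with or without constants, and for $\mathsf{TML}(\Pi)$ with constants, is decidable*

- *over increasing domains iff $\Pi$ includes none of (U1), (U2), (U3);*
- *over constant domains iff $\Pi$ includes none of (U1), (U2), (U3), (U4).*

*The maximal decidable pattern classes are the following.*

| Increasing domains | Constant domains |
|---|---|
| $\mathsf{Av}(\forall\exists\forall,\forall\forall\forall,\forall\forall\Box)$ | $\mathsf{Av}(\forall\exists\forall,\forall\forall\forall,\forall\forall\Box)$ |
| $\mathsf{Av}(\forall\exists\forall,\forall\forall\forall,\forall\Diamond)$ | $\mathsf{Av}(\forall\exists\forall,\forall\forall\forall,\forall\Diamond)$ |
| $\mathsf{Av}(\forall\exists)$ | $\mathsf{Av}(\forall\exists,\forall\forall\Box)$ |
| | $\mathsf{Av}(\forall\exists,\forall\Diamond)$ |
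| | $\mathsf{Av}(\forall\exists,\Box\exists)$ |

*Proof.* Undecidability follows from Lemmas 20 and 4(1).

The classes in the table are decidable by Theorem 6 and Lemmas 21 and 22. None of the forbidden words begins with $\exists$, so the translations of Lemma 4(1) and (2) preserve these classes. This extends their decidability to constants and to TML.

Now suppose that $\Pi$ includes none of the relevant sets. In particular $\forall\exists\forall\notin\Pi$.

If $\forall\exists\in\Pi$, then $\forall\forall\forall\notin\Pi$ by (U2), and one of $\forall\forall\Box,\forall\Diamond$ is missing by (U3). So our class lies within one of the first two rows.

If $\forall\exists\notin\Pi$, our class lies within $\mathsf{Av}(\forall\exists)$. Over constant domains, one of $\forall\forall\Box,\forall\Diamond,\Box\exists$ is also missing by (U4). So the class lies within one of the last three rows.

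Finally, the classes in each column are pairwise incomparable, and hence all are maximal. ∎

We note three consequences. The first says that with an unrestricted modal matrix, the Bernays–Schönfinkel and Ackermann prefixes remain decidable, while Gödel's does not.

**Corollary 24.** *Under either semantics, satisfiability of prenex sentences with a given prefix and an arbitrary quantifier-free modal matrix is decidable iff the prefix belongs to $\exists^*\forall^*$ or $\exists^*\forall\exists^*$.*

*Proof.* These prefixes give sentences in $\mathsf{Av}(\forall\exists,\Box\exists)$ and $\mathsf{MG}$, respectively. Any other prefix has $\forall\exists\forall$ or $\forall\forall\exists$ as a subword. The first is undecidable by [8]. For the second, the sentence for (U3) in Lemma 20 can be written with prefix $\forall\forall\exists$. ∎

The second extends the decidability of the monodic two variable fragment [18], over arbitrary frames. It also gives a part of two variable TML that tolerates constants.

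**Corollary 25.** *Consider two variable sentences of FOML or TML, with constants, in which the nearest quantifier above each $\Box$-subformula with two free variables is existential. Their satisfiability is decidable under either semantics.*

*Proof.* Translate into FOML by Lemma 4(1). Working from the inside out, rename every quantified subformula and every $\Box$-subformula with at most one free variable. All patterns of the result are subwords of words in

$$\Box^*\forall\forall\Diamond^*,\qquad\Box^*\forall\exists\{\Box,\Diamond\}^*,\qquad\Box^*\forall\Box\Diamond^* .$$

So the result lies in the first class of Theorem 23. ∎

**Corollary 26.** *The classification for FOML is the same over serial frames and over reflexive frames.*

*Proof.* For serial frames, add the conjuncts $\Box^i\Diamond\top$ for $i<d$. A tree model of the result becomes serial when we add loops at depth $d$. For reflexive frames, recursively replace $\Box\psi$ by $\psi\land\Box\psi$ and $\Diamond\psi$ by $\psi\lor\Diamond\psi$, and pass to the reflexive closure. Both reductions preserve every class in the table.

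For undecidability, relativize the modalities in Lemma 20 to a new nullary predicate $q$. A model of the relativized sentence gives a model of the original one, by deleting the edges into worlds where $q$ fails. The model built from a tiling satisfies the relativized sentence when we make accessibility universal and $q$ false exactly at the root. ∎

## 5 Discussion

We have determined the decidable pattern classes of FOML, and of TML with constants. Beyond the two classical obstacles there is one new obstacle over increasing domains and a second over constant domains. Both need a box below two universal quantifiers.

The classification concerns subword closed sets, as does the classical one. Some decidable fragments depend on restrictions that this closure does not respect. Examples are the bundled fragments of [11, 7] and two variable TML without constants [13], so those results are not subsumed. Theorem 6 already goes beyond subword closed classes, and a finer classification covering all these fragments would be of interest.

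With equality, the border must move, since Gödel's class itself becomes undecidable [6]. Our proofs copy elements freely and do not apply there. The bound on the height of models is also essential to Definition 9. So although the undecidability proofs apply to S4 and S5, the decidable side remains open for these epistemically important frames. Finally, since $\mathsf{MG}$ lacks the finite model property, its finite satisfiability problem is a separate question.
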